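# A short proof of the Szakács–Szendrei criterion for F-inverse covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Szakács and Szendrei characterised the finite-above E-unitary inverse monoids that have an F-inverse cover via a given group variety. Their criterion uses descending chains of subgraphs of a Cayley graph. We give a short, self-contained proof of their theorem, with all five of its equivalent conditions. The key observation is that their operation of intersecting graphs and passing to a component computes a least upper bound in the monoid. We also derive their obstruction to covers via Abelian groups in a few lines, without graphs.

## 1. Introduction

### Previous results

Henckell and Rhodes [4] asked whether every finite inverse monoid has a finite F-inverse cover. Auinger and Szendrei [2] translated this question into one about descending chains of graphs, by way of Margolis–Meakin expansions. Szakács and Szendrei [11, Theorem 3.19] extended the criterion to all finite-above E-unitary inverse monoids and deduced an obstruction to covers via Abelian groups [11, Theorem 4.3]. Auinger, Bitterlich and Otto [1] have since answered the question of [4] affirmatively. Their construction does not decide whether a cover exists via a prescribed variety.

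The only proof of the criterion that I know is the original one. It uses:

- the Margolis–Pin theory of groups acting on inverse categories [6];
- a lemma quoted from [5] on paths that span the same subgraph;
- a lattice of closed subgraphs and a chain condition in it [11, Lemmas 3.9–3.12];
- a correspondence between dual premorphisms of monoids and equivariant dual premorphisms of categories, together with the equivariance of the limit graphs [11, Lemmas 3.15 and 3.17].

Parts of this have since been clarified. An inductive proof of the spanning lemma is given in [1, Section 2]. Szakács [10], building on Stephen [9] and Steinberg [8], identified the closures of finite connected subgraphs as Schützenberger graphs.

### What is new

We replace the chains of graphs by increasing sequences $f_0(h)\le f_1(h)\le\cdots$ in the monoid itself. Lemma 3 shows that the graph condition says exactly that the least upper bounds defining these sequences exist. This is the new condition (6) in Theorem A.

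The sequences stabilise by the definition of "finite-above", and their limit is the required map. So no lattice of graphs and no equivariance argument is needed. Everything we use about graphs follows from the single inequality in the proof of Lemma 1, which also replaces the results quoted from [5] and [6]. The proof of the Abelian obstruction in Section 5 is also new, and does not use the criterion.

The statements of Lemmas 1 and 2 are known; see [9], [10, Proposition 2.1] and [11, Proposition 3.13]. The iteration over factorisations comes from [2]. The equivalence (1)⇔(2) is proved by the classical arguments of McAlister–Reilly [7] and Kaloujnine–Krasner. All of these are proved below in full.

## 2. Definitions and statement

This section recalls the definitions of [11].

**Monoids.** We use the following elementary facts about the natural partial order of an inverse monoid. It is compatible with products and inversion. The idempotents are the elements below $1$, and $1$ is maximal. If $m\le n$, then $m=mm^{-1}n$, and $m,n$ are related by the least group congruence $\sigma$.

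Throughout, $M$ is an inverse monoid, $G=M/\sigma$, and $\bar m$ is the image of $m$ in $G$. We assume that $M$ is

- *E-unitary*: $\bar m=1$ implies $m\le 1$;
- *finite-above*: only finitely many elements lie above any given element.

Let $A$ be a set of maximal elements of $M$, different from $1$, which together with the idempotents generates $M$. Fix a set $I$ of idempotents such that $A\cup I$ generates $M$. Let $\mathbf U$ be a variety of groups.

An inverse monoid $F$ is *F-inverse* if each $\sigma$-class has a greatest element. It is an *F-inverse cover of $M$ via $\mathbf U$* if there is a surjective idempotent-separating homomorphism $F\to M$ whose induced homomorphism $F/\sigma\to G$ has kernel in $\mathbf U$.

**Graphs.** Let $\Gamma\subseteq\Gamma^I$ be the Cayley graphs of $G$ with respect to $A$ and $A\cup I$. For each generator $a$ and each $g\in G$, there is an edge labelled $a$ from $g$ to $g\bar a$. The group $G$ acts by left translation.

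Paths may be empty and may traverse edges backwards, reading inverse labels. They lie in $\Gamma^I$ unless stated otherwise. A path $p$ has an initial vertex $\iota p$, a terminal vertex $\tau p$, and a *value* $[p]\in M$, the product of its labels. The subgraphs $\langle p\rangle$ spanned by paths are exactly the finite connected subgraphs. For all $g\in G$ and $m\in M$, some path from $g$ has value $m$.

For $g\in G$, $m\in M$ and subgraphs $X,X_1,\dots,X_k$ of $\Gamma^I$, put

$$S(g,m)=\bigcup\{\langle q\rangle:\iota q=g,\ [q]\ge m\},$$

$$X^{\rm cl}=\bigcup_{p\text{ a path in }X}S(\iota p,[p]),\qquad X_1\vee\dots\vee X_k=(X_1\cup\dots\cup X_k)^{\rm cl}.$$

All the paths defining $S(g,m)$ run from $g$ to $g\bar m$, so $S(g,m)$ is connected and contains both vertices. This closure is the one of [11]. There the closure of $\langle p\rangle$ is defined to be $S(\iota p,[p])$, and that of $X$ is the union of the closures of its finite connected subgraphs.

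**The category $\mathcal X$ and the monoid $\mathcal X/G$.** The category $\mathcal X=\mathcal X_{\rm cl}(\Gamma^I)$ has object set $G$. Its arrows are the triples $(i,X,j)$, where $X$ is the closure of a finite connected subgraph and $i,j$ are vertices of $X$. The monoid $\mathcal X/G$ consists of the pairs $(X,j)$ such that $(1,X,j)$ is an arrow. The products are

$$(i,X,j)(j,Y,l)=(i,X\vee Y,l),\qquad (X,j)(Y,l)=(X\vee jY,\,jl).$$

Lemma 2 will confirm that these are an inverse category and an inverse monoid.

**The groupoid $\mathcal F$ and the group $H$.** Let $L$ be the relatively free group of $\mathbf U$ on the edges of $\Gamma$, with the induced action of $G$. A path $p$ in $\Gamma$, read as a word in the edges, gives an element $p_{\mathbf U}\in L$. The groupoid $\mathcal F=F_{g\mathbf U}(\Gamma)$ has object set $G$ and arrows $(\iota p,p_{\mathbf U},\tau p)$, multiplied by concatenating paths. Put

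$$H=G^{\mathbf U}=\{(p_{\mathbf U},\tau p):p\text{ a path in }\Gamma\text{ from }1\}\le L\rtimes G.$$

From now on, a *word* is a word over $A^{\pm1}$. A word $w$ has a value $w_M\in M$. It also has a value $w_H=(p_{\mathbf U},\tau p)\in H$, where $p$ is the path from $1$ labelled $w$. Write $\bar h$ for the second coordinate of $h\in H$. Then $\overline{w_H}=\overline{w_M}$. The kernel of $h\mapsto\bar h$ embeds in $L$, so it belongs to $\mathbf U$.

**Dual premorphisms.** A *dual premorphism* of inverse categories is a graph morphism $\psi$ that preserves identities and inverses and satisfies $\psi(x)\psi(y)\le\psi(xy)$ for consecutive arrows $x,y$. Inverse monoids are the one-object case.

Each edge $e$ of $\Gamma$ gives distinguished arrows $(\iota e,e_{\mathbf U},\tau e)$ of $\mathcal F$ and $(\iota e,\langle e\rangle^{\rm cl},\tau e)$ of $\mathcal X$. The edge from $1$ labelled $a$ likewise gives the elements of $H$ and $\mathcal X/G$ that correspond to $a\in M$. A dual premorphism is *canonical* if it matches up these distinguished arrows or elements.

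**The chains of graphs.** For an arrow $x$ of $\mathcal F$, define

$$C_0(x)=\bigcap\{\langle p\rangle^{\rm cl}:p\text{ a path in }\Gamma\text{ representing }x\},$$

$$C_{n+1}(x)=\bigcap\{P_n(x_1)\vee\dots\vee P_n(x_k):k\ge0,\ x=x_1\cdots x_k\},$$

where $P_n(x)$ is the component of $C_n(x)$ containing $\iota x$. The empty factorisation of the identity arrow at $g$ contributes $\{g\}^{\rm cl}$.

**The recursion in $M$.** The following is not in [11]. For $h\in H$, put

$$T_0(h)=\{w_M:w_H=h\}.$$

Suppose the sets $T_n(h)$ have been defined. If one of them has no upper bound in $M$, the recursion *stops*. Otherwise put

$$f_n(h)=\sup T_n(h),\qquad T_{n+1}(h)=\{f_n(h_1)\cdots f_n(h_k):k\ge0,\ h=h_1\cdots h_k\}.$$

By induction, $T_n(h)$ is a non-empty subset of the $\sigma$-class $\bar h$. The suprema exist by Lemma 3(a).

**Theorem A.** *The following are equivalent.*

1. *$M$ has an F-inverse cover via $\mathbf U$.*
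2. *There is a canonical dual premorphism $H\to M$.*
3. *There is a canonical dual premorphism $H\to\mathcal X/G$.*
4. *There is a canonical dual premorphism $\mathcal F\to\mathcal X$.*
5. *$P_n(x)$ contains $\tau x$ for every arrow $x$ of $\mathcal F$ and every $n\ge0$.*
6. *The recursion never stops.*

The equivalence of (1)–(5) is [11, Theorem 3.19].

## 3. Paths and upper bounds

**Lemma 1.** *A path $q$ from $g$ to $g\bar m$ lies in $S(g,m)$ if and only if $[q]\ge m$.*

*Proof.* The "if" part is the definition. Conversely, let $q=e_1\cdots e_k$ lie in $S(g,m)$. If $k=0$, then $\bar m=1$ and so $m\le 1=[q]$.

Otherwise, each $e_i$ lies on a path $r_i$ from $g$ to $g\bar m$ with $[r_i]\ge m$. Replacing $r_i$ by $r_ir_i^{-1}r_i$, we may assume that it traverses $e_i$ in the same direction as $q$ does. Write $r_i=s_ie_it_i$. Then

$$
\begin{aligned}
m=m(m^{-1}m)^{k-1}&\le[r_1]\,m^{-1}[r_2]\cdots m^{-1}[r_k]\\
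&=[s_1]\,[e_1]\,\big([t_1]m^{-1}[s_2]\big)\,[e_2]\cdots[e_k]\,[t_k].
\end{aligned}
$$

The paths $s_1$ and $t_k$ are closed, so their values map to $1\in G$. With $v=\tau e_i=\iota e_{i+1}$, the factor $[t_i]m^{-1}[s_{i+1}]$ maps to $(v^{-1}g\bar m)\bar m^{-1}(g^{-1}v)=1$. As $M$ is E-unitary, all these factors are $\le1$. Deleting them gives $m\le[e_1]\cdots[e_k]=[q]$. ∎

For $N=M$ or $N=H$, regard $G\times N$ as a category with object set $G$, arrows $(g,n)\colon g\to g\bar n$, and product

$$(g,n)(g\bar n,n')=(g,nn').$$

It is an inverse category, with $(g,n)^{-1}=(g\bar n,n^{-1})$. We have $(g,n)\le(g,n')$ exactly when $n\le n'$.

Translation of paths identifies $G\times H$ with $\mathcal F$, by $(g,(u,j))\mapsto(g,gu,gj)$. The paths representing $(g,h)$ are then the paths from $g$ whose label $w$ satisfies $w_H=h$. The next lemma gives the matching description of $\mathcal X$.

**Lemma 2.**

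*(a) If a subgraph $X\subseteq S(g,m)$ contains a path from $g$ of value $m$, then $X^{\rm cl}=S(g,m)$. In particular, $S(g,m)^{\rm cl}=S(g,m)$ and $\langle p\rangle^{\rm cl}=S(\iota p,[p])$.*

*(b) If $g_i=g\bar m_1\cdots\bar m_{i-1}$, then $S(g_1,m_1)\vee\dots\vee S(g_k,m_k)=S(g,m_1\cdots m_k)$.*

*(c) The maps $(g,m)\mapsto(g,S(g,m),g\bar m)$ and $m\mapsto(S(1,m),\bar m)$ are isomorphisms $G\times M\to\mathcal X$ and $M\to\mathcal X/G$. For $a\in A$, they send $(g,a)$ and $a$ to the corresponding distinguished arrow and element.*

*Proof.* (a) By definition, $S(g,m)\subseteq X^{\rm cl}$. Conversely, let $p$ be a path in $X$, and let $q$ be a path from $\iota p$ with $[q]\ge[p]$, so that $\tau q=\tau p$. Extend $p$ inside the connected graph $S(g,m)$ to a path $spt$ from $g$ to $g\bar m$. By Lemma 1, $[sqt]\ge[spt]\ge m$. Hence $q$ lies in $S(g,m)$.

(b) The union of the graphs $S(g_i,m_i)$ is the union of the paths $q_1\cdots q_k$ from $g$ with $[q_i]\ge m_i$ for all $i$. These paths have value at least $m_1\cdots m_k$, with equality for at least one of them. Apply (a).

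(c) By (a), the first map is well defined and has the stated effect on $(g,a)$. It is multiplicative by (b). It is injective because, by Lemma 1, $m$ is the least value of a path from $g$ to $g\bar m$ in $S(g,m)$.

For surjectivity, let $(i,X,j)$ be an arrow, with $X=\langle p\rangle^{\rm cl}$. By (a), $X$ is connected and $X^{\rm cl}=X$. Extend $p$ inside $X$ to a path $q$ from $i$ to $j$. Taking closures in $\langle p\rangle\subseteq\langle q\rangle\subseteq X$ gives $X=S(i,[q])$.

The claims for the second map follow, since $gS(1,m)=S(g,m)$. ∎

**Lemma 3.** *Let $T$ be a non-empty subset of a $\sigma$-class $\gamma\in G$, and let $g\in G$.*

*(a) If $T$ has an upper bound, then it has a least upper bound.*

*(b) Let $P$ be the component of $\bigcap_{m\in T}S(g,m)$ containing $g$. Then $P$ contains $g\gamma$ if and only if $T$ has an upper bound. In that case $P=S(g,\sup T)$.*

*Proof.* (a) If $u$ and $v$ are upper bounds, then so is $uu^{-1}v$, because $m=mm^{-1}m$ for $m\in T$. This element lies below both $v$ and $u$, because $uu^{-1}\le1$ and, by E-unitarity, $u^{-1}v\le1$. The upper bounds therefore form a finite, non-empty, downward directed set, which has a least element.

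(b) By Lemma 1, the paths from $g$ to $g\gamma$ in $P$ are exactly the paths from $g$ whose value is an upper bound of $T$. Every element of $M$ is the value of a path from $g$, so the first claim follows. If such paths exist, then $P$ is their union, since it is connected. They are exactly the paths from $g$ of value at least $\sup T$. ∎

## 4. Proof of Theorem A

We identify $\mathcal F$ with $G\times H$ and $\mathcal X$ with $G\times M$. Lemma 2(c) gives **(2)⇔(3)**.

**(5)⇔(6).** We claim that whenever the sets $T_n(h)$ are defined,

$$C_n(g,h)=\bigcap_{m\in T_n(h)}S(g,m)\qquad\text{for all }g\in G,\ h\in H.\tag{$*$}$$

For $n=0$ this is Lemma 2(a). Suppose it holds for $n$. By Lemma 3(b), every $P_n(g,h)$ contains $g\bar h$ if and only if the recursion does not stop at stage $n$. In that case

$$P_n(g,h)=S(g,f_n(h)).$$

Factorisations of the arrow $(g,h)$ correspond to factorisations of $h$ in $H$, so Lemma 2(b) then gives $(*)$ for $n+1$. Thus (5) and (6) either both hold or both first fail at the same $n$.

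**(2)⇒(4).** A canonical dual premorphism $\psi\colon H\to M$ satisfies $w_M\le\psi(w_H)$ for every word $w$. Hence $\overline{\psi(h)}=\bar h$, and $(g,h)\mapsto(g,\psi(h))$ is a canonical dual premorphism $\mathcal F\to\mathcal X$.

**(4)⇒(6).** A canonical dual premorphism $\mathcal F\to\mathcal X$ fixes the endpoints of all edges of $\Gamma$, and hence all objects. So it has the form $(g,h)\mapsto(g,\psi_g(h))$, where

$$\psi_g(1)=1,\qquad\psi_g(a_H^{\pm1})=a^{\pm1},\qquad\psi_g(h)\,\psi_{g\bar h}(h')\le\psi_g(hh').$$

These relations show that $\psi_g(h)$ is an upper bound of $T_0(h)$ for all $g,h$. Suppose it is an upper bound of $T_n(h)$ for all $g,h$. Then $f_n$ is defined, and $f_n\le\psi_g$ pointwise for every $g$. For $h=h_1\cdots h_k$ and $g_i=g\bar h_1\cdots\bar h_{i-1}$, we get

$$f_n(h_1)\cdots f_n(h_k)\le\psi_{g_1}(h_1)\cdots\psi_{g_k}(h_k)\le\psi_g(h).$$

So $\psi_g(h)$ is an upper bound of $T_{n+1}(h)$. By induction the recursion never stops.

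**(6)⇒(2).** Factorisations of lengths one and two give

$$f_n(h)\le f_{n+1}(h),\qquad f_n(h)f_n(h')\le f_{n+1}(hh').$$

Since $M$ is finite-above, each sequence $f_n(h)$ has an eventual value $f(h)$, and $f(h)f(h')\le f(hh')$. Inversion preserves the order and reverses products, so $f_n(h^{-1})=f_n(h)^{-1}$ by induction on $n$. Finally, $f(1)\ge1$ and $f(a_H)\ge a$ for $a\in A$. These are equalities, because $1$ and $a$ are maximal. Thus $f$ is a canonical dual premorphism.

**(2)⇒(1).** Given $\psi$, the set

$$F=\{(m,h):m\le\psi(h)\}$$

is an inverse submonoid of the direct product of $M$ and $H$. Its idempotents have the form $(e,1)$, so the projection to $M$ separates idempotents. This projection is onto: deleting the idempotent generators from an expression for $m$ gives a word $w$ with $m\le w_M\le\psi(w_H)$.

The other projection maps $F$ onto the group $H$, and its fibre over $h$ has greatest element $(\psi(h),h)$. The fibres are therefore the $\sigma$-classes, so $F$ is F-inverse with $F/\sigma\cong H$. The induced map to $G$ is $h\mapsto\overline{\psi(h)}=\bar h$, whose kernel lies in $\mathbf U$.

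**(1)⇒(2).** Let $F\to M$ be a cover via $\mathbf U$. Put $K=F/\sigma$, and let $\kappa\colon K\to G$ be the induced surjection. For $y\in K$, let $\rho(y)\in M$ be the image of the greatest element of the class $y$.

Taking greatest elements preserves $1$ and inverses, and the product of the greatest elements of $y$ and $y'$ lies in the class $yy'$. Hence $\rho\colon K\to M$ is a dual premorphism, and $\overline{\rho(y)}=\kappa(y)$. Every element of $M$ lies below some $\rho(y)$. So for every maximal $d\in M$ we can choose $\hat d\in K$ with

$$\rho(\hat d)=d,\qquad\kappa(\hat d)=\bar d.\tag{$**$}$$

For a word $w$, let $w_K$ be its value under $a\mapsto\hat a$. Choose $y_g\in\kappa^{-1}(g)$ for each $g\in G$, with $y_1=1$. Send the edge of $\Gamma$ from $g$ labelled $a$ to $y_g\,\hat a\,y_{g\bar a}^{-1}\in\ker\kappa$. Since $\ker\kappa\in\mathbf U$, this extends to a homomorphism $\theta\colon L\to\ker\kappa$.

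If $p$ is the path from $1$ labelled $w$, the product $\theta(p_{\mathbf U})$ telescopes, giving $w_K=\theta(p_{\mathbf U})\,y_{\tau p}$. Thus $w_K$ depends only on $w_H$, and $w_H\mapsto w_K$ is a homomorphism $H\to K$. Its composite with $\rho$ is a dual premorphism $H\to M$, which is canonical by $(**)$. ∎

**Remark.** The proof of (4)⇒(6) also shows that $f$ is the least canonical dual premorphism $H\to M$. Finiteness was used only in Lemma 3(a) and to make the sequences $f_n(h)$ stabilise. For both, it is enough that no element of $M$ has an infinite chain above it.

## 5. The Abelian obstruction

For $v\in G$, let $\max v$ be the set of maximal elements of the $\sigma$-class $v$. It is non-empty, and its members are maximal in $M$. For $a,b\in M$ with $\bar a=\bar b$, put

$$h(a,b;v)=\sup\{d^{-1}ab^{-1}d:d\in\max v\}.$$

This exists by Lemma 3(a), since $1$ is an upper bound.

**Theorem B** ([11, Theorem 4.3]). *Suppose there are maximal elements $a,b\in M$ with $\bar a=\bar b$, a class $v\in G$ and an element $c\in\max v$ such that*

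$$c\,h(a,b;v)\,c^{-1}b\not\le a.$$

*Then $M$ has no F-inverse cover via Abelian groups.*

*Proof.* Suppose it has one, and take $\rho$, $\kappa$ and the lifts $\hat d$ as in $(**)$. For $d\in\max v$, the elements $\hat a\hat b^{-1}$ and $\hat d\hat c^{-1}$ lie in the Abelian group $\ker\kappa$, so they commute. Hence

$$z:=\hat c^{-1}\hat a\hat b^{-1}\hat c=\hat d^{-1}\hat a\hat b^{-1}\hat d\qquad\text{for every }d\in\max v.$$

Applying $\rho$ gives $\rho(z)\ge d^{-1}ab^{-1}d$ for every such $d$, so $\rho(z)\ge h(a,b;v)$. Therefore

$$c\,h(a,b;v)\,c^{-1}b\le\rho(\hat c)\rho(z)\rho(\hat c^{-1})\rho(\hat b)\le\rho(\hat c z\hat c^{-1}\hat b)=\rho(\hat a)=a,$$

a contradiction. ∎
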